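\documentclass[12pt,a4paper,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\tph}{\tilde\varphi}
\newcommand{\M}{\mathcal M}
\newcommand{\MM}{\mathcal M_\infty}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ra}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal constants in the inverse theorem]{The optimal constants in the inverse theorem for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

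\begin{document}

\begin{abstract}
The inverse theorem of De Chiffre, Ozawa and Thom for maps from an amenable group into a von Neumann algebra derives four estimates, with constants $44$, $20$, $15$ and $85$, from two hypotheses. We remove the second hypothesis and determine the exact range of each constant. The infima are $2/\sqrt3$, $0$, $1$ and $1$, and only the second is attained. As an application, an $\eps$-representation with respect to an ultraweakly lower semi-continuous, unitarily invariant semi-norm is within $O(\eps)$ of a representation in the same algebra if its defect in operator norm is bounded by a fixed number less than $\sqrt2$. This threshold is optimal too.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Inverse theorems}

An inverse theorem for the uniformity norm $U^2$ recovers a representation from a map whose alternating fourfold products are large on average. Gowers and Hatami \cite{gh} proved such a theorem for matrix-valued maps on finite groups. For products close to the identity, De Chiffre, Ozawa and Thom extended it to amenable groups, von Neumann algebras and general norms. In their statement $\EE$ is an invariant mean, $\MM=\M\bar\otimes\mathbb B(\ell^2(\NN))$, and $1$ is the unit of the corner $\M\subseteq\MM$.

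\begin{theorem}[De Chiffre--Ozawa--Thom, {\cite[Theorem 3.1]{dot}}]\label{dotmain}
Suppose that $G$ is amenable, that $\|\cdot\|$ is a unitarily invariant, ultraweakly lower semi-continuous semi-norm on $\MM$, and that $\ph\colon G\to\M$ is a contraction-valued map with
\begin{gather}
\EE_x\EE_y\EE_z\|1-\ph(x)\ph(y)^*\ph(yz)\ph(xz)^*\|<\eps,\tag{H1}\label{H1}\\
\EE_x\EE_y\EE_z\|1-\ph(xy)\ph(y)^*\ph(z)\ph(xz)^*\|<\eps.\tag{H2}\label{H2}
\end{gather}
Put $(a,b,c,d)=(44,20,15,85)$. For some projection $P\in\MM$, partial isometries $U,V\in P\MM1$ and representation $\rho\colon G\to\mathcal U(P\MM P)$ one has
\begin{equation}\label{concl}
\begin{gathered}
\EE_x\|1-\ph(x)V^*\rho(x)^*U\|\le a\eps,\\
\|1-U^*U\|\le b\eps,\qquad\|P-UU^*\|\le c\eps,\qquad\|P-VV^*\|\le d\eps.
\end{gathered}
\end{equation}
\end{theorem}

The constant $a$ measures the quality of the approximation, and $b,c,d$ measure the change of dimension. The two hypotheses agree for finite groups. In general they differ, because invariant means cannot be interchanged.

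Call a quadruple $(a,b,c,d)\in[0,\infty)^4$ \emph{admissible} if Theorem \ref{dotmain} is true for it. We find exactly how far each constant can be lowered.

\begin{theorem}\label{ranges}
As $(a,b,c,d)$ runs through the admissible quadruples, its entries take precisely the values
\[a>\frac2{\sqrt3},\qquad b\ge0,\qquad c>1,\qquad d>1.\]
These ranges are unchanged if \eqref{H2} is dropped. They are also unchanged if only finite groups and matrix algebras are allowed.
\end{theorem}

The positive half is our main theorem, Theorem \ref{main}. Assuming only \eqref{H1}, it gives the quadruples
\[(19,0,4,4),\quad\Big(\frac2{\sqrt3}+\delta,\,0,\,\frac{1300}{\delta^2},\,\frac{1300}{\delta^2}\Big),\quad\Big(\frac{88}{\delta^2},\,0,\,1+\delta,\,1+\delta\Big)\]
for $0<\delta\le1$. With both hypotheses we also get $(11,0,2,3)$. The negative half is proved in Section \ref{optimal}. The examples there show that the infima cannot be approached simultaneously, so some blow-up as $\delta\to0$ is necessary. We do not determine its precise rate, or the full set of admissible quadruples.

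Let us indicate what the proof owes to earlier work. As in \cite{dot}, we average $\ph$ to a positive definite map, following Shtern \cite{shtern}, dilate that map, and cut the dilation by a spectral projection in its commutant. Adding a trivial representation to obtain an isometry is a device of de la Salle \cite{dls}, and a variable cutting level also appears in \cite{bms}. Two further arguments give the optimal values. For $a$, we normalize the operators in the dilation only where they are almost isometric and dilate them elsewhere. To first order the resulting error is a positive operator, and its effect is governed by a norm inequality with constant $2/\sqrt3$ (Lemma \ref{accretive}). For $c$ and $d$, we show that the added dimensions produce vectors on which the fourfold products have almost vanishing expectation.

\subsection{Stability theorems}

A map $\ph\colon G\to\mathcal U(\M)$ is an \emph{$\eps$-representation} if its defect $\ph(gh)-\ph(g)\ph(h)$ always has norm less than $\eps$. For amenable $G$ and the operator norm, Kazhdan \cite{kazh} showed that $\ph$ is then close to a representation in $\mathcal U(\M)$. The estimate was improved in \cite{bot}, and to $\eps+4\eps^2$ for $\eps<1/2$ in \cite{bms}. According to the recent preprint \cite{oai}, this property characterizes amenability among countable groups.

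For other norms the dimension has to change. The stability theorem \cite[Theorem 5.2]{dot} gives $\|\ph(g)-U^*\rho(g)U\|<71\eps$ with $\|P-UU^*\|<30\eps$, and de la Salle \cite{dls} proved an averaged version for finite groups with constants $13$ and $4$. Without a change of dimension, a finitely generated residually finite group is stable in the normalized Hilbert--Schmidt norm only if it is virtually abelian \cite{ad}.

Theorem \ref{stability} locates this obstruction. If the defect has operator norm at most $\theta<\sqrt2$, then no change of dimension is needed, whichever semi-norm is used to measure $\eps$. This fails for every $\theta>\sqrt2$. The same theorem bounds the change of dimension in general by the square of the defect, with a constant arbitrarily close to the optimal value $1/2$.

\section{Preliminaries}

We adopt the conventions of \cite{dot}. Groups are countable and discrete, and von Neumann algebras have separable predual. An amenable group comes with a mean $\EE$ that is invariant under left and right translations and under inversion. Means of bounded operator-valued functions are taken ultraweakly. For $f\colon G\to[0,\infty]$ we put $\EE f=\sup_n\EE\min(f,n)$, which is again additive, monotone and invariant. The unit of $\MM$ is $1_\infty$, and $P^\perp=1_\infty-P$. An element $U\in\MM1$ is an \emph{isometry} if $U^*U=1$.

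\begin{defi}
A semi-norm on an ideal of $\MM$, extended by $\infty$ outside that ideal, is \emph{unitarily invariant} if it is unchanged by left and right multiplication by unitaries. It is \emph{ultraweakly lower semi-continuous} if its unit ball is ultraweakly closed.
\end{defi}

From now on $\|\cdot\|$ has both properties. By \cite[Proposition 2.6]{dot} it is monotone on positive operators and satisfies
\[\|RTS\|\le\|R\|_\op\|T\|\|S\|_\op,\quad\|T\|=\|T^*\|=\||T|\|,\quad\|T^*T\|=\|TT^*\|.\]
We use these facts without comment. Rescaling $S$ and $T$ in the inequality $2\|S^*T\|\le\|S^*S\|+\|T^*T\|$ of \cite[Corollary 2.8]{dot} gives
\begin{equation}
\|S^*T\|\le\|S^*S\|^{1/2}\|T^*T\|^{1/2}\tag{$\flat$}\label{cs}
\end{equation}
when both factors are finite. If $T\colon G\to\MM$ is bounded in operator norm, then
\begin{equation}
\|\EE_xT(x)\|\le\EE_x\|T(x)\|.\tag{\ddag}\label{jensen}
\end{equation}
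This is \cite[Lemma 2.10]{dot}. It covers an unbounded function $\|T(x)\|$ of finite mean as well: the set where $\|T(x)\|>n$ has mean $O(1/n)$, so one may replace $T$ by zero there and let $n\to\infty$.

Finally, as in the proof of \cite[Corollary 2.7]{dot}, contractions $S,T\in\M$ satisfy
\begin{equation}
2\Ra(1-ST)=(1-SS^*)+(1-T^*T)+(S-T^*)(S-T^*)^*,\tag{$\sharp$}\label{sharp}
\end{equation}
and all three summands are positive.

The next lemma is the source of the constant
\[\kappa:=2/\sqrt3.\]

\begin{lemma}\label{accretive}
If $Y,H\in\MM$ satisfy $\Ra Y\ge0$ and $H\ge0$, then $\|Y\|\le\kappa\|Y+H\|$.
\end{lemma}

\begin{proof}
In this proof $1$ stands for $1_\infty$. Let $Y=w|Y|$ be the polar decomposition, put $Z=Y+H$, and define
\[L(T)=T(1-w)+w^*T(3+w)=(1-w)^*T(1-w)+4w^*T.\]
Then
\[\Ra L(Y)=(1-w)^*(\Ra Y)(1-w)+4|Y|,\qquad\Ra L(H)=(1+w)^*H(1+w),\]
so $4|Y|\le\Ra L(Z)$. By polar decomposition, $Z=BC$ with $BB^*=|Z^*|$ and $C^*C=|Z|$. For $\lambda>0$ we have $2\Ra(RS)\le\lambda RR^*+\lambda^{-1}S^*S$. Hence, for $\mu>0$,
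\begin{align*}
2\Ra\big(Z(1-w)\big)&\le\tfrac\mu3|Z^*|+\tfrac3\mu(1-w)^*|Z|(1-w),\\
2\Ra\big(w^*Z(3+w)\big)&\le\mu\,w^*|Z^*|w+\tfrac1\mu(3+w)^*|Z|(3+w).
\end{align*}
The terms $|Z|w$ and $w^*|Z|$ cancel in the sum, which leaves
\[8|Y|\le\mu\big(\tfrac13|Z^*|+w^*|Z^*|w\big)+\tfrac1\mu\big(12|Z|+4w^*|Z|w\big).\]
Thus $8\|Y\|\le(4\mu/3+16/\mu)\|Z\|$. Take $\mu=2\sqrt3$.
\end{proof}

For the rest of this section, $G$ is amenable and $\ph\colon G\to\M$ is contraction-valued. The map
\[\tph(g):=\EE_z\ph(gz)\ph(z)^*\]
is positive definite \cite[Proposition 2.2]{dot}. By Kasparov's form of the Stinespring theorem \cite{kasp}, as stated in \cite[Theorem 2.3]{dot}, there are a representation $\pi\colon G\to\mathcal U(\MM)$ and a contraction $W\in\MM1$ with
\[\tph(g)=W^*\pi(g)W.\]
After adding a trivial representation to $\pi$, using $\ell^2(\NN)\cong\ell^2(\NN)^{\oplus3}$, we may assume that there are isometries $J_1,J_2\in\MM1$ with
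\[J_1^*J_2=0,\qquad W^*J_i=0,\qquad\pi(g)J_i=J_i.\]
Since $\tph(g)^*=\tph(g^{-1})$, we can define
\[\gamma:=\EE_g\|1-\tph(g)^*\tph(g)\|=\EE_g\|1-\tph(g)\tph(g)^*\|.\]
Given a projection $q\in\M$ and $0<t<1$, put
\begin{equation}\label{cut}
A=\EE_g\pi(g)W(1-q)W^*\pi(g)^*,\qquad P_0=\chi_{[t,1]}(A).
\end{equation}
Both operators commute with $\pi$ and annihilate $J_1$ and $J_2$. For $q=0$ and $t=1/2$, the computations in the following lemma are those of \cite{dot} and \cite{dls}.

\begin{lemma}\label{cutdown}
With this notation the following hold.
\begin{enumerate}
\item[(a)] $\|W^*P_0^\perp W\|\le\|1-W^*P_0W\|\le(\gamma+\|q\|)/(1-t)$.
\item[(b)] There are a projection $P$ commuting with $\pi$ and an isometry $U\in P\MM1$, both independent of the semi-norm, such that
\[\|U^*\pi(g)U-\tph(g)\|\le\frac{3(\gamma+\|q\|)}{1-t},\qquad g\in G.\]
The projection $e:=P-UU^*$ satisfies $e\le P_0$ and $W^*e=0$.
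\item[(c)] If $q=0$, then $\|e\|\le\|P_0-P_0WW^*P_0\|\le\gamma/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $W^*P_0^\perp W\le1-W^*P_0W$. From $A\le t1_\infty+(1-t)P_0$ we get
\[(1-t)(1-W^*P_0W)\le1-W^*AW=\EE_g\big(1-\tph(g)\tph(g)^*+\tph(g)q\tph(g)^*\big).\]
Now apply \eqref{jensen}.

(b) Let $P_0W=U'B$ be the polar decomposition and $k=1-U'^*U'$. Set $U=U'+J_1k$ and $P=P_0+J_1kJ_1^*$. Then $e=P_0-U'U'^*$ has the stated properties. Since $UB=P_0W$,
\[\tph(g)=BU^*\pi(g)UB+W^*P_0^\perp\pi(g)P_0^\perp W.\]
By \eqref{cs}, the norm in question is at most $2\|1-B\|+\|W^*P_0^\perp W\|$. As $0\le1-B\le1-W^*P_0W$, the claim follows from (a).

(c) The first inequality holds because $e\le P_0-P_0WW^*P_0$. With $D=(1_\infty-WW^*)^{1/2}$, the inequality $tP_0\le A$ and \eqref{jensen} give
\begin{align*}
t\|P_0D^2P_0\|=t\|DP_0D\|&\le\EE_g\|D\pi(g)WW^*\pi(g)^*D\|\\
&=\EE_g\|W^*W-\tph(g)^*\tph(g)\|\le\gamma.\qedhere
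\end{align*}
\end{proof}

To reach the constant $1$ we need a finer estimate for $e$. It must also account, at no extra cost, for a cokernel of $\ph$.

\begin{lemma}\label{dimension}
Let $p\in\M$ be a projection, and let $S(g)\in\M$ be contractions with $pS(g)=0$ for all $g\in G$. Put $Z_g=1-S(g)\tph(g)$, and take $U$ and $e$ from Lemma \ref{cutdown}.
\begin{enumerate}
\item[(a)] If $q=0$, then $\|e+UpU^*\|\le\frac2t\,\EE_g\|\Ra Z_g\|$.
\item[(b)] If $q=p$ and $t=1-\delta^2/9$ with $0<\delta\le1$, then
\[\|e+UpU^*\|\le(1+\delta)\,\EE_g\|\Ra Z_g\|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=(1-q)W^*\pi(g)^*e$ and $K_\pm=pU^*\pm C$, suppressing the dependence on $g$. Since $e\le P_0$ and $U^*e=0$,
\begin{equation}\label{CK}
\EE_gC^*C=eAe\ge te,\qquad K_\pm K_\pm^*=p+CC^*.
\end{equation}

(a) From $W^*e=0$ we get $WW^*+e\le1_\infty$, and hence $CC^*\le1-\tph(g)^*\tph(g)$. Also $p\le1-S(g)S(g)^*$. So \eqref{sharp} gives $K_\pm K_\pm^*\le2\Ra Z_g$, and
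\[\|UpU^*+C^*C\|=\tfrac12\|K_+^*K_++K_-^*K_-\|\le2\|\Ra Z_g\|.\]
Average over $g$ and use \eqref{CK}.

(b) Put $s=\delta/3$, so that $t=1-s^2$, and let $N=\pi(g)W(1-p)W^*\pi(g)^*$. Then $C^*C=eNe$ and
\[\tph(g)C=W^*Ne=-W^*(1_\infty-N)e.\]
It follows that $|\tph(g)C|^2\le e(1_\infty-N)e=e-C^*C$. Therefore
\[C^*(\Ra Z_g)C=C^*C-\Ra\big(C^*S(g)\,\tph(g)C\big)\ge C^*C-\frac s2e-\frac1{2s}(e-C^*C).\]
By \eqref{CK}, the mean of the right-hand side is at least $(1-s-s^2)e\ge(1+\delta)^{-1}e$.

Now $CC^*\le1-p$, so the $K_\pm$ are contractions. Since $pZ_gp=p$,
\[\EE_g\,\frac12\sum_\pm K_\pm^*(\Ra Z_g)K_\pm=UpU^*+\EE_gC^*(\Ra Z_g)C\ge\frac{UpU^*+e}{1+\delta}.\]
By \eqref{jensen}, the left-hand side has norm at most $\EE_g\|\Ra Z_g\|$.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $0<\delta\le1$, and let $(a,c)$ be one of the pairs
\[\text{\rm(i)}\ \ (19,4),\qquad\text{\rm(ii)}\ \ \Big(\frac{88}{\delta^2},\,1+\delta\Big),\qquad\text{\rm(iii)}\ \ \Big(\frac2{\sqrt3}+\delta,\,\frac{1300}{\delta^2}\Big).\]
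Suppose that $G$ is amenable, that $\|\cdot\|$ is a unitarily invariant, ultraweakly lower semi-continuous semi-norm on $\MM$, and that $\ph\colon G\to\M$ is a contraction-valued map satisfying \eqref{H1}. Then there are a projection $P\in\MM$, a representation $\rho\colon G\to\mathcal U(P\MM P)$, an isometry $U\in P\MM1$ and a partial isometry $V\in P\MM1$ with
\[\EE_x\|1-\ph(x)V^*\rho(x)^*U\|\le a\eps,\quad\|P-UU^*\|\le c\eps,\quad\|P-VV^*\|\le c\eps.\]
In case {\rm(iii)}, the objects $P,\rho,U,V$ depend neither on the semi-norm nor on $\eps$.
\end{theorem}

In each case $P$ will commute with $\pi$, and $\rho(g)=\pi(g)P$. In (i) and (ii) we build $V$ from a single value of $\ph$, which gives an exact formula for $P-VV^*$. In (iii) we build it from an average, which keeps the first estimate close to $\eps$.

\begin{proof}[Proof of Theorem \ref{main}]
By left invariance,
\[Z(x,y):=1-\ph(x)\ph(y)^*\tph(yx^{-1})=\EE_z\big(1-\ph(x)\ph(y)^*\ph(yz)\ph(xz)^*\big).\]
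So \eqref{H1} and \eqref{jensen} give $\EE_x\EE_y\|Z(x,y)\|<\eps$. By \eqref{sharp} and right invariance, $\gamma\le2\EE_y\|Z(x,y)\|$ for every $x$. Hence $\gamma<2\eps$.

\medskip\noindent\emph{Cases {\rm(i)} and {\rm(ii)}.}
Choose $x_0$ with $\EE_y\|Z(x_0,y)\|<\eps$. Let $T=\ph(x_0)=|T^*|v$ be the polar decomposition, and put
\[p=1-vv^*,\qquad S(g)=T\ph(gx_0)^*,\qquad Z_g=1-S(g)\tph(g).\]
Then $pS(g)=0$ and $\EE_g\|Z_g\|<\eps$. From $p=pZ_g$ we get $\|p\|\le\eps$, and from \eqref{sharp} we get
\[\|v-T\|\le\|1-|T^*|\|\le\|1-TT^*\|\le2\eps.\]
Apply Lemma \ref{cutdown} with $(q,t)=(0,1/2)$ in case (i), and with $(q,t)=(p,1-\delta^2/9)$ in case (ii). The operator $V=\pi(x_0)^*Uv$ is a partial isometry in $P\MM1$, and
\[P-VV^*=\pi(x_0)^*(e+UpU^*)\pi(x_0).\]
Lemma \ref{dimension} now gives $\|P-UU^*\|\le\|P-VV^*\|\le c\eps$.

For $x=gx_0$ we have
\[\big(1-\ph(x)V^*\rho(x)^*U\big)^*=1-U^*\pi(g)U\,v\,\ph(gx_0)^*.\]
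We compare this with $1-\tph(g)S(g)$. Omitting the argument $g$,
\[1-\tph S=\tph Z_g\tph^*+(1-\tph S)(1-\tph\tph^*),\]
so $\EE_g\|1-\tph(g)S(g)\|\le\eps+2\gamma$. Adding the errors from replacing $v$ by $T$ and $U^*\pi(g)U$ by $\tph(g)$, we obtain
\begin{equation}\label{total}
\EE_x\|1-\ph(x)V^*\rho(x)^*U\|\le3\eps+2\gamma+\frac{3(\gamma+\|q\|)}{1-t}.
\end{equation}
This is at most $19\eps$ in case (i), and at most $(7+81/\delta^2)\eps\le88\eps/\delta^2$ in case (ii).

\medskip\noindent\emph{Case {\rm(iii)}.}
Put $s=\delta/10$ and $t=s^2$, and define $A$ and $P_0$ by \eqref{cut} with $q=0$.

\smallskip\noindent\emph{Step 1: cutting at a low level.}
Let
\[F=\EE_y\pi(y)^*W\ph(y),\qquad\psi(x)=W^*\pi(x)F,\qquad\nu(x)=\ph(x)-\psi(x).\]
Then $1-\ph(x)\psi(x)^*=\EE_yZ(x,y)$, so
\begin{equation}\label{first}
\EE_x\|1-\ph(x)\psi(x)^*\|<\eps.
\end{equation}
By \eqref{sharp} and \eqref{jensen}, $\|\EE_y\nu(y)^*\nu(y)\|\le2\eps$. Symmetry of the mean gives $\EE_y\pi(y)^*W\nu(y)=(1_\infty-A)F$. For vectors $\xi,\zeta$ in the underlying Hilbert space with $P_0\zeta=0$, the Cauchy--Schwarz inequality yields
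\begin{align*}
|\langle(1_\infty-A)F\xi,\zeta\rangle|^2&=|\EE_y\langle\nu(y)\xi,W^*\pi(y)\zeta\rangle|^2\\
&\le\langle A\zeta,\zeta\rangle\,\EE_y\|\nu(y)\xi\|^2\le t\|\zeta\|^2\,\EE_y\|\nu(y)\xi\|^2.
\end{align*}
Hence $(1-t)^2F^*P_0^\perp F\le t\,\EE_y\nu(y)^*\nu(y)$. With \eqref{cs} and Lemma \ref{cutdown}(a), this gives
\[\|F^*P_0^\perp\pi(x)^*W\|\le\Big(\frac{2t\eps}{(1-t)^2}\cdot\frac{2\eps}{1-t}\Big)^{1/2}\le3s\eps.\]
Set $U_0=P_0W$, $V_0=P_0F$, $\psi_0(x)=U_0^*\pi(x)V_0$ and $Z_0(x)=1-\ph(x)\psi_0(x)^*$. By \eqref{first} and Lemma \ref{cutdown}(a),
\begin{equation}\label{second}
\EE_x\|Z_0(x)\|<(1+3s)\eps,\qquad\|1-U_0^*U_0\|\le3\eps.
\end{equation}

\smallskip\noindent\emph{Step 2: the ranges of $U_0$ and $V_0$.}
Write $N_U=P_0-U_0U_0^*$ and $N_V=P_0-V_0V_0^*$. We claim that for $N\in\{N_U,N_V\}$,
\begin{equation}\label{range}
0\le B\le P_0\ \text{ and }\ tB\le N\quad\Longrightarrow\quad\|B\|\le5\eps/t.
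\end{equation}
First, there is an $x\in G$ with $\|U_0^*\pi(x)N\pi(x)^*U_0\|\le3\eps$. For $N_U$ the neutral element works, as $U_0^*N_UU_0\le1-U_0^*U_0$. For $N_V$, use \eqref{second} and the following consequence of \eqref{sharp}:
\[U_0^*\pi(x)N_V\pi(x)^*U_0\le1-\psi_0(x)\psi_0(x)^*\le2\Ra Z_0(x).\]
Now put $B'=\pi(x)B\pi(x)^*$. Since $B'=B'^{1/2}(U_0U_0^*+N_U)B'^{1/2}$, Lemma \ref{cutdown}(c) gives
\[\|B\|\le\|U_0^*B'U_0\|+\|N_U\|\le3\eps/t+2\eps/t,\]
as claimed.

\smallskip\noindent\emph{Step 3: normalizing the singular values near $1$.}
Let $h(\lambda)=(1-\sqrt\lambda)\chi_{[1-t,1]}(\lambda)$, and put
\begin{gather*}
\alpha=h(U_0^*U_0),\qquad\beta=h(V_0^*V_0),\\
U_1=U_0(1-\alpha)^{-1},\qquad V_1=V_0(1-\beta)^{-1},\qquad\psi_1(x)=U_1^*\pi(x)V_1.
\end{gather*}
Then $0\le\alpha,\beta\le t$, and $U_1,V_1$ are contractions. Moreover $\|\alpha\|\le\|1-U_0^*U_0\|$ and $\|\beta\|=\|h(V_0V_0^*)\|\le\|N_V\|$. Both are finite, by \eqref{second} and \eqref{range}.

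Fix $x$ with $\|Z_0(x)\|<\infty$ and omit it from the notation. Define
\[Y=1-\ph\psi_1^*,\qquad H=\psi_1\beta\psi_1^*,\qquad L=(\ph-\psi_1)\beta\psi_1^*.\]
Since $\psi_0=(1-\alpha)\psi_1(1-\beta)$,
\begin{equation}\label{expand}
Z_0=\alpha+(Y+H+L)(1-\alpha)=(Y+H+\alpha)-(Y+H)\alpha+L(1-\alpha).
\end{equation}
The first equality shows that $m:=\|Y+H+\alpha\|$ is finite. The operators $\Ra Y$, $H$ and $\alpha$ are positive. Hence $\|H\|\le m$, and Lemma \ref{accretive} gives
\[\|Y\|\le\kappa m,\qquad\|Y+H\|\le\kappa m.\]
By \eqref{cs} and \eqref{sharp},
\[\|L\|^2\le\|(\ph-\psi_1)(\ph-\psi_1)^*\|\,\|\psi_1\beta^2\psi_1^*\|\le2\|Y\|\cdot t\|H\|\le2\kappa s^2m^2.\]
Inserting these bounds in \eqref{expand} and using $s\le1/10$, we find
\[m\le\|Z_0\|+\big(\kappa s^2+\sqrt{2\kappa}\,s\big)m\le\|Z_0\|+2sm.\]
Thus $\|Y\|\le\kappa\|Z_0\|/(1-2s)$, which is trivially true also when $\|Z_0\|=\infty$. By \eqref{second},
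\begin{equation}\label{third}
\EE_x\|1-\ph(x)\psi_1(x)^*\|\le\kappa\,\frac{1+3s}{1-2s}\,\eps\le(\kappa+8s)\eps\le(\kappa+\delta)\eps.
\end{equation}

\smallskip\noindent\emph{Step 4: dilating the other singular values.}
Let $e_1=\chi_{[0,1-t)}(U_0^*U_0)$ and $f_1=\chi_{(0,1-t)}(V_0^*V_0)$, computed in $\M$. Define
\begin{gather*}
U=U_1+J_1e_1(1-U_0^*U_0)^{1/2},\qquad V=V_1+J_2f_1(1-V_0^*V_0)^{1/2},\\
P=P_0+J_1e_1J_1^*+J_2f_1J_2^*.
\end{gather*}
Then $U^*U=1$, and $V^*V$ is the support projection of $V_0$. The three summands of $P$ are mutually orthogonal and commute with $\pi$. So $U^*\rho(x)V=\psi_1(x)$, and \eqref{third} is the first required estimate.

By \eqref{second}, $\|e_1\|\le3\eps/t$. The projection $f_1$ is equivalent to $\chi_{(0,1-t)}(V_0V_0^*)\le\chi_{(t,1]}(N_V)$, so $\|f_1\|\le5\eps/t$ by \eqref{range}. Hence $\|P-P_0\|\le8\eps/t$. Finally, $UU^*\ge U(1-e_1)U^*=\chi_{[1-t,1]}(U_0U_0^*)$, and therefore
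\[P-UU^*\le(P-P_0)+\chi_{(t,1]}(N_U).\]
In the same way, $P-VV^*\le(P-P_0)+\chi_{(t,1]}(N_V)$. By \eqref{range}, both have norm at most $13\eps/t=1300\eps/\delta^2$. The definitions of $P,U,V$ involved neither the semi-norm nor $\eps$.
\end{proof}

\begin{rem}
If \eqref{H2} holds as well, then $\gamma<\eps$ by \eqref{jensen}. In case (i), the bound \eqref{total} becomes $11\eps$. Lemma \ref{cutdown}(c) gives $\|e\|\le2\eps$, so $\|e+UpU^*\|\le3\eps$. Thus $(11,0,2,3)$ is admissible.
\end{rem}

\begin{rem}
For the $2$-norm of a normal trace $\tau$ with $\tau(1)=1$, Lemma \ref{accretive} holds with $1$ in place of $\kappa$, because $\tau(H\Ra Y)\ge0$. Case (iii) then gives $a=1+\delta$. The map $\ph=0$ shows that no $a<1$ is possible for this norm.
\end{rem}

\begin{rem}
One cannot keep \eqref{H2} and drop \eqref{H1}. Take $G=\ZZ$, $\M=\CC$, the operator norm and $\ph(x)=\operatorname{sign}(x)$. Each translate of $\ph$ agrees with $\ph$ outside a finite set, so \eqref{H2} holds for every $\eps>0$. For small $\eps$, \eqref{concl} would give a character $\chi$ and a unimodular $u$ with $\EE|\ph-u\chi|\le a\eps$. Translating gives $|\chi(g)-1|\le2a\eps$ for all $g$, so $\chi=1$. But $\EE|\ph-u|\ge1$, since $\EE\ph=0$.
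\end{rem}

\section{Optimality of the constants}\label{optimal}

In this section $G$ is finite and $\M$ is a matrix algebra. The hypotheses \eqref{H1} and \eqref{H2} are then equivalent by a change of variables. Besides the operator norm, we use the ultraweakly lower semi-continuous, unitarily invariant norm
\[\|T\|_\star=\max\big\{\|T\|_\op,\tfrac13\Tr|T|\big\}.\]
For either norm, a projection of norm less than $1$ is zero.

\begin{prop}\label{lowerc}
Suppose that Theorem \ref{dotmain} holds with constants $(a,b,c,d)$ for finite groups and matrix algebras. If $n\ge2$ and $\min(c,d)\le1+n^{-3}$, then $a\ge(n-1)/3$. In particular, $c>1$ and $d>1$.
\end{prop}

\begin{proof}
Let $G$ be the group of signed permutation matrices of size $n$, and let $\lambda$ be its defining representation, which is irreducible. Let $J\colon\CC^{n-1}\to\CC^n$ be the inclusion and $\ph(x)=J^*\lambda(x)J$. Each $p_g=\lambda(g)JJ^*\lambda(g)^*$ is a diagonal projection of corank one, and
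\[1-\ph(x)\ph(y)^*\ph(yz)\ph(xz)^*=1-J^*p_xp_{xy^{-1}}p_{xz}J.\]
This is a projection of rank at most $3$. It vanishes if $x,y,z$ all preserve the last coordinate axis, which happens with probability $n^{-3}$. So the mean in \eqref{H1} is at most $1-n^{-3}$ for $\|\cdot\|_\star$. We may therefore choose $\eps<1$ such that \eqref{H1} holds and $\min(c,d)\eps<1$.

Then $P=UU^*$ or $P=VV^*$, so $\rho$ has dimension at most $n-1$. By Schur's lemma, $\EE_x\lambda(x)JV^*\rho(x)^*=0$. Consequently
\[a\ge a\eps\ge\|1-\EE_x\ph(x)V^*\rho(x)^*U\|_\star=\|1\|_\star\ge\frac{n-1}3.\qedhere\]
\end{proof}

The example for $a$ is modelled on a case of equality in Lemma \ref{accretive}: the matrices
\[Y_0=\begin{pmatrix}1&\sqrt2\\-\sqrt2&0\end{pmatrix}\quad\text{and}\quad Y_0+\diag(0,1)\]
have operator norms $2$ and $\sqrt3$. Keeping track of second-order terms excludes the endpoint as well.

\begin{prop}\label{lowera}
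Suppose that Theorem \ref{dotmain} holds with constants $(a,b,c,d)$ for finite abelian groups, matrix algebras and the operator norm. Then $a>2/\sqrt3$.
\end{prop}

\begin{proof}
All norms of matrices in this proof are operator norms.

\smallskip\noindent\emph{Step 1: three $2\times2$ matrices.}
For small $r>0$ put $s=\sqrt2\,r$, $\beta=5r/6$ and $w=4r^2/3$. Define $\alpha=r/6+O(r^2)$ by $(1-\alpha)(1-\beta)(1-w)=1-r$. Let
\[T=\begin{pmatrix}1-r&-s/(1-\beta)\\s&1-w\end{pmatrix},\quad R=\diag(1,1-\alpha),\quad C=\diag(1,1-\beta).\]
The matrix $1-T^*T$ has diagonal entries $2r+O(r^2)$ and $\frac23r^2+O(r^3)$, and off-diagonal entries $O(r^2)$. So $T$ is a contraction for small $r$. We have
\[1-TCR=\begin{pmatrix}r&s(1-\alpha)\\-s&r\end{pmatrix},\qquad1-RTC=\begin{pmatrix}r&s\\-s(1-\alpha)&r\end{pmatrix}.\]
The norm of a real $2\times2$ matrix $(m_{ij})$ is
\[\tfrac12\sqrt{(m_{11}+m_{22})^2+(m_{12}-m_{21})^2}+\tfrac12\sqrt{(m_{11}-m_{22})^2+(m_{12}+m_{21})^2}.\]
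Thus $1-TCR$ and $1-RTC$ have the same norm $\eps_0$, and
\begin{align*}
\eps_0&=\sqrt3\,r+\tfrac16\big(\tfrac1{\sqrt2}-\tfrac1{\sqrt3}\big)r^2+O(r^3),\\
\|1-T\|&=\tfrac12\big(3r+\tfrac{14}9r^2\big)+\tfrac12\big(r-\tfrac43r^2\big)+O(r^3)=2r+\tfrac19r^2+O(r^3).
\end{align*}
The coefficient of $r^2$ in $\kappa\eps_0$ is $(\sqrt6-2)/18<1/9$. Also $2\alpha\le2\beta<\sqrt3\,r$. For small $r$ we therefore have
\begin{equation}\label{gap}
\kappa\eps_0<\|1-T\|<3r,\qquad\|1-R^2\|\le\eps_0,\qquad\|1-C^2\|\le\eps_0.
\end{equation}

Choose a real unit vector $\xi$ with $\|(1-T)\xi\|=\|1-T\|$. As $r\to0$, it tends up to sign to a top eigenvector of $Y_0^*Y_0$. This matrix is not diagonal, so both coordinates of the limit are non-zero. Since $T\to1$, for small $r$ we have
\begin{equation}\label{signs}
\xi_i(T\xi)_i>0,\qquad i=1,2.
\end{equation}
Fix $r<1/12$ such that all of the above holds and $\max(b,c,d)\eps_0<1$. Then fix $n$ so large that $\eps:=\eps_0+5/n$ satisfies
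\begin{equation}\label{choice}
\max(b,c,d)\eps<1,\qquad\kappa\eps<(1-1/n)\|1-T\|.
\end{equation}

\smallskip\noindent\emph{Step 2: the map $\ph$.}
Let $G=(\ZZ/n\ZZ)^2$, and let $\mathcal H$ be a direct sum of copies of $\CC^2$ indexed by $(i,j,k)\in(\ZZ/n\ZZ)^3$. For $x=(x_1,x_2)$, let $\lambda(x)$ move the summand $(i,j,k)$ to $(i+x_1,j+x_1,k)$. Put $D=\diag(1,-1)$. Let $f(x)$ be the block diagonal contraction whose block at $(i,j,k)$ is
\[\begin{cases}
DTD&\text{if }i=0,\ j=x_1,\ k=x_2,\\
T&\text{if }i=0,\ j=x_1,\ k\ne x_2,\\
R&\text{if }i=0,\ j\ne x_1,\\
C&\text{if }i\ne0,\ j=x_1,\\
1&\text{otherwise.}
\end{cases}\]
We call $(0,x_1)$ the distinguished row and column of $f(x)$. Set $\ph(x)=f(x)\lambda(x)$.

The fourfold product in \eqref{H1} equals
\[f(x)\cdot\lambda(x-y)f(y)^*\lambda(x-y)^*\cdot\lambda(x-y)f(y+z)\lambda(x-y)^*\cdot f(x+z)^*.\]
These four factors are block diagonal, with distinguished rows and columns
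\[(0,x_1),\quad(x_1-y_1,x_1),\quad(x_1-y_1,x_1+z_1),\quad(0,x_1+z_1).\]
Suppose that $x_1\ne y_1$ and $z_1\ne0$. Up to conjugation by $D$, the blocks of the product at these four positions are $TCR$, $(RTC)^*$, $RTC$ and $(TCR)^*$. All other blocks are $R^2$, $C^2$ or $1$. By \eqref{gap}, the product is within $\eps_0$ of $1$. The remaining triples have probability at most $2/n$, so \eqref{H1} holds for our $\eps$.

\smallskip\noindent\emph{Step 3: the lower bound.}
Assume $a\le\kappa$ and take $P,\rho,U,V$ as in \eqref{concl}. By \eqref{choice} and finite dimensionality, $U$ and $V$ are unitaries from $\mathcal H$ onto the range of $P$. So $\psi(x)=U^*\rho(x)V$ is unitary, and
\[\EE_x\|\ph(x)-\psi(x)\|\le\kappa\eps<3r.\]
Since $\|\ph(x)-\lambda(x)\|<3r$, we get $\EE_x\|\psi(x)-\lambda(x)\|<6r$. For $g$ in the subgroup $\{0\}\times\ZZ/n\ZZ=\ker\lambda$, it follows that
\[\|\rho(g)-P\|=\EE_x\|\psi(x+g)-\psi(x)\|<12r<1.\]
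A unitary all of whose powers are this close to the identity is the identity. Hence the unitary $K=\psi(x)\lambda(x)^*$ depends only on $x_1$. Note that $\|\ph(x)-\psi(x)\|=\|f(x)-K\|$.

Let $x\ne x'$ have the same first coordinate. On the summand $(0,x_1,x_2)$, the operator $f(x)$ acts as $DTD$ and $f(x')$ acts as $T$. Place $\xi$ in this summand, and let $k_1,k_2$ be the diagonal entries of the compression of $K$ to it. Since $K$ is unitary, $|k_i|\le1$, and \eqref{signs} gives
\begin{align*}
\|(K-f(x'))\xi\|^2+\|(K-f(x))D\xi\|^2&=2+2\|T\xi\|^2-4\sum_i(\Ra k_i)\,\xi_i(T\xi)_i\\
&\ge2\|(1-T)\xi\|^2=2\|1-T\|^2.
\end{align*}
So among the $n$ elements with a given first coordinate, at most one satisfies $\|\ph(x)-\psi(x)\|<\|1-T\|$. Therefore $\kappa\eps\ge(1-1/n)\|1-T\|$, contrary to \eqref{choice}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ranges}]
Increasing an entry preserves admissibility. So Theorem \ref{main} shows that all the listed values occur, even without \eqref{H2}. Propositions \ref{lowerc} and \ref{lowera} exclude all other values, already for finite groups and matrix algebras.
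\end{proof}

\section{Stability of $\eps$-representations}

For $\ph\colon G\to\mathcal U(\M)$, write $\Delta(g,h)=\ph(g)\ph(h)-\ph(gh)$. Following \cite{dot}, we call $\ph$ a \emph{mean $\eps$-representation} if $\EE_h\|\Delta(g,h)\|<\eps$ for all $g\in G$. For such a map put
\[\theta=\sup_{g,h}\|\Delta(g,h)\|_\op,\qquad\eta=\EE_g\EE_h\|\Delta(g,h)^*\Delta(g,h)\|.\]
Note that $\eta\le\theta\eps\le2\eps$.

\begin{theorem}\label{stability}
Let $G$ be amenable, and let $\ph\colon G\to\mathcal U(\M)$ be a mean $\eps$-representation for a unitarily invariant, ultraweakly lower semi-continuous semi-norm on $\MM$.
\begin{enumerate}
\item[(a)] For $0<\delta\le1$ there are a projection $P\in\MM$, a representation $\rho\colon G\to\mathcal U(P\MM P)$ and an isometry $U\in P\MM1$ with
\[\sup_g\|\ph(g)-U^*\rho(g)U\|\le\eps+\frac{27}{\delta^2}\,\eta,\qquad\|P-UU^*\|\le\frac{1+\delta}2\,\eta.\]
\item[(b)] If $\theta<\sqrt2$, there is a representation $\rho\colon G\to\mathcal U(\M)$, independent of the semi-norm, with
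\[\sup_g\|\ph(g)-\rho(g)\|\le\Big(1+\frac{16\,\theta}{(2-\theta^2)^2}\Big)\eps.\]
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{jensen}, $\|\ph(g)-\tph(g)\|<\eps$ for all $g$. The unitary $X=\ph(g)^*\ph(gh)\ph(h)^*$ satisfies $2\Ra(1-X)=(1-X)^*(1-X)$. Averaging over $h$ gives
\begin{equation}\label{square}
2\Ra\big(1-\ph(g)^*\tph(g)\big)=\EE_h\ph(h)\Delta(g,h)^*\Delta(g,h)\ph(h)^*.
\end{equation}
Hence $\EE_g\|\Ra(1-\ph(g)^*\tph(g))\|\le\eta/2$, and $\gamma\le\eta$ by \eqref{sharp}.

For (a), apply Lemmas \ref{cutdown}(b) and \ref{dimension}(b) with $p=q=0$, $S(g)=\ph(g)^*$ and $t=1-\delta^2/9$.

For (b), put $\mu=1-\theta^2/2>0$. By \eqref{square}, $\Ra(\ph(g)^*\tph(g))\ge\mu$, and so $\tph(g)^*\tph(g)\ge\mu^2$. Take $P$ and $U$ from Lemma \ref{cutdown} with $q=0$ and $t=1-3\mu^2/4$. Part (c) of that lemma, applied to the operator norm, gives
\[\|P-UU^*\|_\op\le(1-\mu^2)/t<1.\]
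Thus $P=UU^*$, and $\rho(g)=U^*\pi(g)U$ is a representation in $\mathcal U(\M)$. Part (b) of the lemma, applied to $\|\cdot\|$, gives $\|\ph(g)-\rho(g)\|\le\eps+4\eta/\mu^2$. Finally, $\eta\le\theta\eps$.
\end{proof}

\begin{prop}
In Theorem \ref{stability}, the factor $(1+\delta)/2$ cannot be replaced by a number less than $1/2$, and $\sqrt2$ cannot be replaced by a larger number. This remains so if the distance to $\ph$ is only required to be at most some fixed multiple of $\eps$.
\end{prop}

\begin{proof}
For $n\ge3$, let $u_0,\dots,u_n\in\RR^n$ be unit vectors with pairwise inner products $-1/n$. Permuting them defines an irreducible representation $\lambda$ of the symmetric group $S_{n+1}$ on $\CC^n$. For $i\ne j$, let $R_{ij}$ be the rotation in the plane of $u_i$ and $u_j$ that carries $u_j$ to $u_i$. Put $R_{ii}=1$. The unitary $R_{0,x(0)}\lambda(x)$ fixes $u_0$, and we let $\ph(x)$ be its restriction to $u_0^\perp$.

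With $i=x(0)$ and $j=xy(0)$, the operator $\ph(x)\ph(y)\ph(xy)^*$ is the restriction of $R_{0i}R_{ij}R_{j0}$. This product is the identity unless $0,i,j$ are distinct. In that case it is a rotation about $u_0$ in the span of $u_0,u_i,u_j$. For an orthonormal triple it would send $u_i$ to $-u_j$ and $u_j$ to $u_i$. By continuity, its angle tends to $\pi/2$ as $n\to\infty$. So every $\Delta(x,y)$ has rank at most $2$, and $\theta\to\sqrt2$.

The operator $\ph(x)$ differs from the compression of $\lambda(x)$ to $u_0^\perp$ by at most $4$ in trace norm. For any representation $\rho$ on $u_0^\perp$, Schur's lemma therefore gives $|\EE_x\Tr(\ph(x)\rho(x)^*)|\le4$. Hence
\begin{equation}\label{far}
\EE_x\Tr|\ph(x)-\rho(x)|\ge n-5.
\end{equation}
In the normalized Hilbert--Schmidt norm, the defect of $\ph$ is $O(n^{-1/2})$, while its distance to every such $\rho$ is at least $(n-5)/(n-1)$. This proves the claim about $\sqrt2$.

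For the norm $\|\cdot\|_\star$ we may take $\eps=3$, and $\eta\le\theta^2\to2$. A bound $\|P-UU^*\|_\star\le c\eta$ with $c<1/2$ would force $P=UU^*$ for large $n$. Then $U^*\rho(\cdot)U$ is a representation on $u_0^\perp$, and by \eqref{far} its distance to $\ph$ is at least $(n-5)/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} D. Akhtiamov and A. Dogon, \emph{On uniform Hilbert Schmidt stability of groups}, arXiv:2010.10304.

\bibitem{bms} M. Brannan, J. Matsuda and E. S\'eguin, \emph{Representation stability for compact and discrete quantum groups}, arXiv:2608.26362.

\bibitem{bot} M. Burger, N. Ozawa and A. Thom, \emph{On Ulam stability}, Israel J. Math. \textbf{193} (2013), 109--129.

\bibitem{dot} M. De Chiffre, N. Ozawa and A. Thom, \emph{Operator algebraic approach to inverse and stability theorems for amenable groups}, Mathematika \textbf{65} (2019), 98--118; arXiv:1706.04544.

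\bibitem{gh} W. T. Gowers and O. Hatami, \emph{Inverse and stability theorems for approximate representations of finite groups}, Sb. Math. \textbf{208} (2017), 1784--1817.

\bibitem{kasp} G. G. Kasparov, \emph{Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory \textbf{4} (1980), 133--150.

\bibitem{kazh} D. Kazhdan, \emph{On $\eps$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{oai} OpenAI, \emph{Strong Ulam stability characterizes amenability}, preprint (2026), github.com/openai/math.

\bibitem{dls} M. de la Salle, \emph{Spectral gap and stability for groups and non-local games}, arXiv:2204.07084.

\bibitem{shtern} A. I. Shtern, \emph{Roughness and approximation of quasi-representations of amenable groups}, Math. Notes \textbf{65} (1999), 760--769.

\end{thebibliography}

\end{document}
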